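\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\T}{^{\mathrm T}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Op}{O_{\mathbb P}}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf A Short Proof of the Efficiency of the One-step Estimator for Random Dot Product Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xie and Xu that one Fisher scoring step, started from any estimator with the approximate linearization property, estimates the latent positions of a random dot product graph efficiently. The proof writes the estimator as a weighted least squares fit, expands it once by Taylor's formula, and bounds the remainder with a single second-moment lemma. Apart from Hoeffding's inequality and the central limit theorem, it needs only variance calculations. It also gives a smaller remainder, and it replaces $n\rho_n^5$ by $n\rho_n^3$ in the condition on the sparsity factor $\rho_n$. A small modification reaches $n\rho_n^2$, and an example shows that this is the correct threshold for this class of initial estimators.
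\end{abstract}

\noindent{\it Keywords:} Approximate linearization property; Fisher scoring; Latent positions; Local efficiency; Weighted least squares.

\section{Introduction}

In a random dot product graph \citep{young}, each vertex carries a latent position in $\R^d$, and two vertices are joined with probability proportional to the inner product of their positions. The positions are usually estimated by the adjacency spectral embedding (ASE). This estimator is consistent \citep{sussman} and its rows are asymptotically normal \citep{athreya,tang}, but it ignores the unequal variances of the edges and is in general inefficient.

\citet{xiexu} removed the inefficiency by adapting the classical one-step method \citep[Section 5.7]{vdv}. Their main result, Theorems 4 and 5 of that paper, applies to every initial estimator with a so-called approximate linearization property. It gives a linear expansion of the updated estimator, the limit of its sum of squared errors, and a central limit theorem for each row. The limiting covariance is that of the maximum likelihood estimator that knows all the other positions. The main obstacle in the proof is that the initial estimator and the update use the same edges. Xie and Xu treat the resulting error terms in separate lemmas, one of which enumerates twelve index patterns in a fourfold sum. They then make a second pass to sum the remainders over the vertices, and they obtain the sum of squared errors from a logarithmic Sobolev concentration inequality.

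Later work has concentrated on sparser graphs and on spectral initial estimators. \citet{xie} proved a Berry--Esseen bound for the one-step refinement of the ASE under a much weaker sparsity condition, by a leave-one-out analysis of eigenvectors. \citet{wuxie} obtained the same limits for a maximum surrogate likelihood estimator, and \citet{leexie} studied Fisher scoring for graphs with vertex covariates.

In this paper we prove the theorem of Xie and Xu, for all the initial estimators that it covers, in about two pages. Three observations make this possible. First, the one-step estimator is a weighted least squares fit, so its error has an exact formula in which the main cancellation has already occurred. Second, all the dependence between the initial estimator and the update can be handled in one lemma, by conditioning on a row of the adjacency matrix. Third, the remainder at vertex $i$ is at most a small factor, common to all vertices, times a variable with bounded second moment. The local and global remainder bounds then follow together from Markov's inequality.

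The general plan, a Taylor expansion justified by Hoeffding's inequality and followed by a central limit theorem, is that of Xie and Xu. The least squares form of Fisher scoring goes back at least to \citet{nelder}, and \citet[Section 2.3]{wuxie} record an equivalent quadratic objective for the present estimator. Conditioning on a row is the most elementary case of the leave-one-out idea used by \citet{abbe} and \citet{xie}. Regression of a row on an estimated embedding also appears in \citet{levin}, where the row belongs to a new vertex and is independent of the embedding. Our contribution is the reduction of the proof to one lemma and one inequality, together with the improved sparsity conditions.

Section \ref{sec:prelim} describes the model and the estimator, Section \ref{sec:main} states the results, and Section \ref{sec:disc} is a brief discussion. Appendix \ref{app:proofs} contains the complete proof. Appendix \ref{app:sparse}, which is not needed for that proof, determines the sharp sparsity condition.

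\medskip
\noindent\textbf{Notations:} We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a linear map, and $\|\cdot\|_{\mathrm F}$ for the Frobenius norm. The relation $\preceq$ is the positive semidefinite order, and $a\vee b=\max(a,b)$. Unless restricted, vertex indices run over $1,\dots,n$. Both $a\lesssim b$ and $a=O(b)$ mean that $\|a\|\le Cb$ for all large $n$, with a nonrandom constant $C$ that depends neither on $n$ nor on the vertices involved.

\section{Preliminaries}\label{sec:prelim}

\subsection{The random dot product graph model}

Fix $d$. Let $X=[x_1,\dots,x_n]\T\in\R^{n\times d}$ be nonrandom and let $\rho_n\in(0,1]$. The adjacency matrix $A$ is symmetric with zero diagonal, and the entries $A_{ij}\sim\mathrm{Bernoulli}(\rho_nx_i\T x_j)$, $i<j$, are independent. We assume the following throughout.
\begin{itemize}
\item[(C1)] The positions lie in a fixed compact subset $\K$ of the closed unit ball, and for some $\delta>0$ we have $\delta\le x\T v\le1-\delta$ for all $x,v\in\K$.
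\item[(C2)] The empirical distribution $F_n$ of $x_1,\dots,x_n$ converges weakly to a distribution $F$, and $\Delta=\int vv\T F(\mathrm dv)$ is nonsingular.
\item[(C3)] $\rho_n\to\rho_\infty\in[0,1]$.
\end{itemize}
The positions may change with $n$, except that $x_i$ is held fixed when we take the limit in law of the $i$th row. Put
\[
E_{ij}=A_{ij}-\rho_nx_i\T x_j,\qquad q(t)=t(1-\rho_nt),\qquad q_\infty(t)=t(1-\rho_\infty t).
\]
For $i\ne j$ the variable $E_{ij}$ is centered, with variance $\rho_nq(x_i\T x_j)\le\rho_n$. The diagonal entry $E_{ii}$ is nonrandom, with $|E_{ii}|\le\rho_n$. For $x\in\K$ define the information matrices
\[
G_n(x)=\frac1n\sum_j\frac{x_jx_j\T}{q(x\T x_j)},\qquad G(x)=\int\frac{vv\T}{q_\infty(x\T v)}F(\mathrm dv).
\]
Since $0<q\le1$ on $[\delta,1-\delta]$, we have $G_n(x)\succeq n^{-1}X\T X\to\Delta$. Hence $\|G_n(x)^{-1}\|\lesssim1$ uniformly on $\K$.

\begin{remark}
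The assumptions of \citet{xiexu} imply (C1)--(C3). Take for $\K$ the closure of their set $\mathcal X(\delta)$. They assume that the distribution functions converge uniformly on an open set $\mathcal X$ that carries $F$. Every open $U\subset\mathcal X$ is a countable disjoint union of half-open boxes with corners in $\mathcal X$, so $\liminf F_n(U)\ge F(U)$, and this gives weak convergence. Nonsingularity of $\Delta$ is their identifiability condition, without which $G(x)^{-1}$ does not exist.
\end{remark}

\subsection{The one-step procedure}

Given an initial estimator $\widetilde X=[\widetilde x_1,\dots,\widetilde x_n]\T$, set
\[
w_{ij}=\frac1{\widetilde x_i\T\widetilde x_j(1-\widetilde x_i\T\widetilde x_j)},\qquad
\widetilde H_i=\sum_jw_{ij}\widetilde x_j\widetilde x_j\T.
\]
The one-step estimator $\widehat X=[\widehat x_1,\dots,\widehat x_n]\T$ has rows
\begin{equation}\label{eq:os}
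\widehat x_i=\widetilde x_i+\widetilde H_i^{-1}\sum_jw_{ij}(A_{ij}-\widetilde x_i\T\widetilde x_j)\widetilde x_j.
\end{equation}
It may be defined arbitrarily when a weight or an inverse fails to exist. Under the conditions of our theorems, that event has probability tending to zero. The right side of \eqref{eq:os} simplifies to the weighted least squares fit $\widetilde H_i^{-1}\sum_jw_{ij}A_{ij}\widetilde x_j$. Therefore, for every $a\in\R^d$,
\begin{equation}\label{eq:wls}
\widehat x_i-a=\widetilde H_i^{-1}\sum_jw_{ij}(A_{ij}-a\T\widetilde x_j)\widetilde x_j.
\end{equation}

\begin{definition}[\citealp{xiexu}]\label{def:alp}
The estimator $\widetilde X$ has the approximate linearization property with exponent $\omega\ge0$ if there are orthogonal matrices $W=W_n$, possibly random, and nonrandom vectors $\zeta_{ij}\in\R^d$ with $\|\zeta_{ij}\|\lesssim1/n$, such that
\[
W\T\widetilde x_i-\rho_n^{1/2}x_i=\rho_n^{-1/2}\sum_jE_{ij}\zeta_{ij}+\widetilde R_i,\qquad
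\sum_i\|\widetilde R_i\|^2=\Op\left(\frac{(\log n)^\omega}{n\rho_n}\right).
\]
\end{definition}

\noindent Nothing is assumed about the dependence between the $\widetilde R_i$ and $A$. The examples given by Xie and Xu are the ASE and a rescaled Laplacian spectral embedding.

\section{Efficiency of the One-step Estimator}\label{sec:main}

\begin{theorem}\label{thm:exp}
Assume (C1)--(C3). Let $\widetilde X$ have the approximate linearization property with exponent $\omega$ and alignment $W$, and suppose that
\[
\tau_n:=\frac{(\log n)^{1\vee\omega}}{\sqrt{n\rho_n^3}}\to0.
\]
Then
\begin{equation}\label{eq:exp}
W\T\widehat x_i-\rho_n^{1/2}x_i=\frac1{n\sqrt{\rho_n}}\sum_j\frac{E_{ij}}{q(x_i\T x_j)}G_n(x_i)^{-1}x_j+\widehat R_i,\qquad i=1,\dots,n,
\end{equation}
where $\sqrt n\,\|\widehat R_i\|=\Op(\tau_n)$ for each $i$, and $\sum_i\|\widehat R_i\|^2=\Op(\tau_n^2)$.
\end{theorem}

\begin{theorem}\label{thm:lim}
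Under the conditions of Theorem \ref{thm:exp},
\begin{equation}\label{eq:sse}
\|\widehat XW-\rho_n^{1/2}X\|_{\mathrm F}^2\overset{\mathbb P}{\longrightarrow}\int\tr\{G(x)^{-1}\}F(\mathrm dx),
\end{equation}
and for each fixed $i$,
\begin{equation}\label{eq:clt}
\sqrt n\,(W\T\widehat x_i-\rho_n^{1/2}x_i)\overset{\mathcal L}{\longrightarrow}\mathrm N\big(0,G(x_i)^{-1}\big).
\end{equation}
\end{theorem}

Theorems 4 and 5 of \citet{xiexu} are these statements with $\rho_\infty\in\{0,1\}$ and with the larger quantity $\tau_n/\rho_n$ in place of $\tau_n$, both in the hypothesis and in the remainder bounds. They are therefore contained in Theorems \ref{thm:exp} and \ref{thm:lim}.

\begin{remark}
The comparison with the ASE is the Gauss--Markov theorem. Let $a_x(v)=G(x)^{-1}v/q_\infty(x\T v)$. If a function $a:\K\to\R^d$ satisfies $\int a(v)v\T F(\mathrm dv)=I_d$, then expanding the product on the right gives
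\begin{equation}\label{eq:gm}
\int q_\infty(x\T v)\,aa\T F(\mathrm dv)-G(x)^{-1}=\int q_\infty(x\T v)(a-a_x)(a-a_x)\T F(\mathrm dv)\succeq0.
\end{equation}
For $a(v)=\Delta^{-1}v$, the first integral is the limiting covariance of a row of the ASE.
\end{remark}

\noindent\textbf{Outline of the proof.} Applied at the true position, \eqref{eq:wls} expresses the error of $\widehat x_i$ through a sum over $j$, whose $j$th term is a smooth function of the initial errors at $i$ and $j$. All derivatives of that function are $O(A_{ij}+\rho_n)$. In its Taylor expansion, the constant term gives the sum in \eqref{eq:exp}. The initial error at $i$ is multiplied by a sum of independent noise terms. The initial errors at the vertices $j$ have coefficients that depend only on row $i$ of $A$, and Lemma \ref{lem} shows that they average out. The quadratic term is bounded in absolute value. Theorem \ref{thm:lim} then follows from Lindeberg's theorem and Chebyshev's inequality.

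\section{Discussion}\label{sec:disc}

The proof uses no property of eigenvectors, and it uses the Bernoulli weights only through their smoothness until the limiting covariance is computed. The condition $\tau_n\to0$ comes from the crude bound on the quadratic term. Appendix \ref{app:sparse} shows that $n\rho_n^2/(\log n)^\omega\to\infty$ suffices. It also shows that one cannot go further under Definition \ref{def:alp} alone, because the definition allows the whole remainder to sit in one row. Results for graphs of nearly logarithmic degree, such as those of \citet{xie}, use finer information about the ASE and are not implied by ours.

\appendix

\section{Proofs of Theorems \ref{thm:exp} and \ref{thm:lim}}\label{app:proofs}

Write $\rho=\rho_n$, $G_i=G_n(x_i)$ and $N=n\rho$, and note that $N\to\infty$. By Definition \ref{def:alp}, the rescaled initial error is
\[
h_j:=\rho^{-1/2}W\T\widetilde x_j-x_j=\ell_j+r_j,\qquad
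\ell_j=\frac1\rho\sum_kE_{jk}\zeta_{jk},\qquad r_j=\rho^{-1/2}\widetilde R_j.
\]
Put $b_{ij}=A_{ij}+\rho$ and $\kappa_i=N^{-1}\sum_jb_{ij}$. Then $|E_{ij}|\le b_{ij}\le2$. The degree of vertex $i$ has mean and variance at most $N$, so for $N\ge1$,
\begin{equation}\label{eq:kappa}
\kappa_i\ge1,\qquad\Ex\kappa_i^2\le5,\qquad\sum_jb_{ij}^2\le2N\kappa_i.
\end{equation}

\subsection{A second-moment lemma}

In this appendix, the space $\Hs$ below is always a space of vectors or of $d\times d$ matrices.

\begin{lemma}\label{lem}
Fix a vertex $i$ and a real Hilbert space $\Hs$.
\begin{itemize}
\item[(a)] If $c_1,\dots,c_n\in\Hs$ are nonrandom and $\|c_j\|\lesssim1$, then $\Ex\|\sum_jE_{ij}c_j\|^2\lesssim N$.
\item[(b)] If the linear maps $D_1,\dots,D_n:\R^d\to\Hs$ are functions of row $i$ of $A$ and $\|D_j\|\lesssim b_{ij}$, then $\Ex\|\sum_jD_j\ell_j\|^2\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
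Part (a) holds because $\Ex E_{ij}E_{ik}=0$ for $j\ne k$ and $\Ex E_{ij}^2\le\rho$.

For (b), write $\sum_jD_j\ell_j=\sum_{j,k}E_{jk}\,\rho^{-1}D_j\zeta_{jk}$. The coefficient of $E_{jk}$ is $O(b_{ij}/N)$, and $|E_{jk}|\le1$. The terms with $k=i$ or $k=j$ therefore sum to $O(\kappa_i)$. So do the $n$ terms with $j=i$, since $b_{ii}=\rho$. The remaining terms sum to
\[
V=\sum_{j<k;\ j,k\ne i}E_{jk}\,\rho^{-1}(D_j\zeta_{jk}+D_k\zeta_{kj}).
\]
Given row $i$, the coefficients in $V$ are fixed, and the $E_{jk}$ are independent and centered with variance at most $\rho$. By \eqref{eq:kappa},
\[
\Ex\big(\|V\|^2\mid\text{row }i\big)\lesssim\frac\rho{N^2}\sum_{j<k}(b_{ij}^2+b_{ik}^2)\le\frac1N\sum_jb_{ij}^2\le2\kappa_i.
\]
Hence $\Ex\|\sum_jD_j\ell_j\|^2\lesssim\Ex(\kappa_i^2+\kappa_i)\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

\emph{Step 1: the initial error.} Let
\[
\eta=\max_j\|\ell_j\|+\Big(\sum_j\|r_j\|^2\Big)^{1/2},
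\]
so that $\|h_j\|\le\eta$ for every $j$. Each coordinate of $\ell_j$ is a sum of $n$ independent terms of size $O(1/N)$, and its mean is $O(1/n)$. By Hoeffding's inequality, it deviates from its mean by more than $t$ with probability at most $2\exp(-cn\rho^2t^2)$, for a constant $c>0$. A union bound, together with the assumed bound on $\sum_j\|\widetilde R_j\|^2$, gives
\begin{equation}\label{eq:eta}
\eta^2=\Op\left(\frac{(\log n)^{1\vee\omega}}{n\rho^2}\right)=\Op\big(N^{-1/2}\tau_n\big).
\end{equation}
In particular, for any constant $\eta_0\in(0,\delta/8)$, the event $\Omega=\{\eta\le\eta_0\}$ has probability tending to one.

\medskip
\noindent\emph{Step 2: an exact formula.} Let $B=\{u\in\R^d:\|u\|<\delta/8\}$. For $u,v\in B$ define
\[
g_{ij}(u,v)=\frac{x_j+v}{q\{(x_i+u)\T(x_j+v)\}},\qquad f_{ij}(u,v)=(E_{ij}-\rho x_i\T v)\,g_{ij}(u,v).
\]
The argument of $q$ stays in $[\delta/2,1-\delta/2]$, where $q\ge\delta^2/4$. Hence, uniformly on $B\times B$, the derivatives of any fixed order (including order zero) are $O(1)$ for $g_{ij}$ and $O(b_{ij})$ for $f_{ij}$.

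On $\Omega$, let $H_i=n^{-1}\sum_jg_{ij}(h_i,h_j)(x_j+h_j)\T$. This expression equals $G_i$ when all the $h_j$ vanish, so $\|H_i-G_i\|\lesssim\eta$. We fix $\eta_0$ small enough that, on $\Omega$, every $H_i$ is invertible and
\begin{equation}\label{eq:H}
\|H_i^{-1}\|\lesssim1,\qquad\|H_i^{-1}-G_i^{-1}\|\lesssim\eta.
\end{equation}
Since $\widetilde x_j=\rho^{1/2}W(x_j+h_j)$, we have $w_{ij}\widetilde x_j=\rho^{-1/2}Wg_{ij}(h_i,h_j)$ and $\widetilde H_i=nWH_iW\T$. Thus \eqref{eq:wls} with $a=\rho^{1/2}Wx_i$ reads
\begin{equation}\label{eq:exact}
\sqrt n\,(W\T\widehat x_i-\rho^{1/2}x_i)=H_i^{-1}N^{-1/2}\sum_jf_{ij}(h_i,h_j).
\end{equation}

\medskip
\noindent\emph{Step 3: Taylor's formula.} Define
\[
S_i=N^{-1/2}\sum_jE_{ij}g_{ij}(0,0),\qquad
J_i=N^{-1/2}\sum_jE_{ij}\partial_ug_{ij}(0,0),\qquad
D_{ij}=\partial_vf_{ij}(0,0).
\]
The leading term of \eqref{eq:exp} is $n^{-1/2}G_i^{-1}S_i$. The matrix $D_{ij}$ is a function of $A_{ij}$ and is $O(b_{ij})$. By Lemma \ref{lem} and \eqref{eq:kappa}, the variables
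\[
M_i=\|S_i\|+\|J_i\|+\Big\|\sum_jD_{ij}\ell_j\Big\|+\kappa_i
\quad\text{satisfy}\quad\Ex M_i^2\lesssim1.
\]
They are defined on the whole probability space, so this bound does not involve $\Omega$. On $\Omega$, expanding each $f_{ij}$ about $(0,0)$, with error $O(b_{ij}\eta^2)$, gives
\[
N^{-1/2}\sum_jf_{ij}(h_i,h_j)=S_i+J_ih_i+N^{-1/2}\sum_jD_{ij}\ell_j+N^{-1/2}\sum_jD_{ij}r_j+O\big(N^{1/2}\kappa_i\eta^2\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:kappa}, the term containing the $r_j$ is $O(\kappa_i\eta)$. Substituting in \eqref{eq:exact} and using \eqref{eq:H}, we obtain, on $\Omega$ and for all $i$ at once,
\begin{equation}\label{eq:key}
\sqrt n\,\|\widehat R_i\|\lesssim\big(N^{-1/2}+\eta+N^{1/2}\eta^2\big)M_i.
\end{equation}
The factor in parentheses is $\Op(\tau_n)$ by \eqref{eq:eta}, because $N^{-1/2}\le\tau_n$ and $2\eta\le N^{-1/2}+N^{1/2}\eta^2$. By Markov's inequality, $M_i=\Op(1)$ and $n^{-1}\sum_iM_i^2=\Op(1)$. Both remainder bounds follow. \qed

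\subsection{Proof of Theorem \ref{thm:lim}}

By (C1)--(C3), $G_n\to G$ pointwise on $\K$. The $G_n$ have a common Lipschitz constant and bounded inverses, so $G_n^{-1}\to G^{-1}$ uniformly on $\K$. Put
\[
\gamma_{ij}=\frac{G_i^{-1}x_j}{n\sqrt\rho\,q(x_i\T x_j)}=O\big((nN)^{-1/2}\big),\qquad Y_i=\sum_{j\ne i}E_{ij}\gamma_{ij}.
\]
Then $W\T\widehat x_i-\rho^{1/2}x_i=Y_i+\widehat R_i+O(1/n)$, where the last term is $E_{ii}\gamma_{ii}$. By Theorem \ref{thm:exp} and the triangle inequality, it suffices to prove \eqref{eq:sse} and \eqref{eq:clt} for the vectors $Y_i$. Since $\Ex E_{ij}^2=\rho q(x_i\T x_j)$ for $j\ne i$,
\begin{equation}\label{eq:cov}
n\operatorname{cov}(Y_i)=G_i^{-1}+O(1/n).
\end{equation}
The summands of $\sqrt n\,Y_i$ are independent, centered and $O(N^{-1/2})$, so Lindeberg's theorem gives \eqref{eq:clt}.

Let $Q=\sum_i\|Y_i\|^2$. By \eqref{eq:cov} and (C2),
\[
\Ex Q=\int\tr\{G_n(x)^{-1}\}F_n(\mathrm dx)+O(1/n)\to\int\tr\{G(x)^{-1}\}F(\mathrm dx).
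\]
Moreover,
\[
Q=\sum_{i<j}E_{ij}^2\big(\|\gamma_{ij}\|^2+\|\gamma_{ji}\|^2\big)+2\sum_i\ \sum_{j<k;\ j,k\ne i}E_{ij}E_{ik}\,\gamma_{ij}\T\gamma_{ik}.
\]
The terms of the first sum are independent, and $\operatorname{var}(E_{ij}^2)\le\rho$. The terms of the second sum are centered, and different terms involve different pairs of edges, so they are uncorrelated. Also $\Ex E_{ij}^2E_{ik}^2\le\rho^2$. Hence
\[
\operatorname{var}(Q)\lesssim\frac{n^2\rho+n^3\rho^2}{(nN)^2}\lesssim\frac1n,
\]
and Chebyshev's inequality gives \eqref{eq:sse}. \qed

\section{The Sharp Sparsity Condition}\label{app:sparse}

The quadratic term in the initial error at $i$ disappears if we regard $f_{ij}(\cdot,v)$ as a vector in a function space and expand in $v$ alone. We use the Sobolev embedding theorem \citep[Theorem 4.12]{adams} in the following form. Fix an integer $s>1+d/2$, and let $\Hs$ be the Hilbert space of functions $B\to\R^d$ whose derivatives up to order $s$ are square integrable. Then the supremum norm and the Lipschitz constant of any $\varphi\in\Hs$ are at most $C\|\varphi\|_\Hs$, where $C$ depends only on $B$ and $s$. This is a standard way of bounding the supremum of a random field; see, for example, \citet{yoshida}.

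\begin{theorem}\label{thm:sharp}
Theorems \ref{thm:exp} and \ref{thm:lim} remain true when $\tau_n$ is replaced by
\[
\tau_n'=\frac{\log n}{\sqrt{n\rho_n}}+\frac{(\log n)^{\omega/2}}{\sqrt{n\rho_n^2}}.
\]
The condition $\tau_n'\to0$ is equivalent to $n\rho_n^2/(\log n)^\omega\to\infty$.
\end{theorem}

\begin{proof}
If $n\rho^2\to\infty$, then $N\ge\sqrt n$ for large $n$, which proves the last assertion. We keep the notation of Appendix \ref{app:proofs} and put $\lambda=\max_j\|\ell_j\|$. Each coordinate of $\ell_j$ has variance $O(1/N)$ and independent summands of size $O(1/N)$. Bernstein's inequality and a union bound give $\lambda^2=\Op(N^{-1}\log n)$. Therefore
\[
N^{-1/2}+\eta+N^{1/2}\lambda^2=\Op(\tau_n').
\]
In particular $\Omega$ still has probability tending to one, and Step 2 is unchanged. Define two random elements of $\Hs$ by
\[
\Phi_i=N^{-1/2}\sum_jE_{ij}g_{ij}(\cdot,0),\qquad\Psi_i=\sum_j\partial_vf_{ij}(\cdot,0)\ell_j.
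\]
By the derivative bounds of Step 2, Lemma \ref{lem} applies in $\Hs$. Thus $M_i'=\|\Phi_i\|_\Hs+\|\Psi_i\|_\Hs+\kappa_i$ has bounded second moment. On $\Omega$, Taylor's formula in the second argument gives
\begin{align*}
N^{-1/2}\sum_jf_{ij}(h_i,h_j)&=\Phi_i(h_i)+N^{-1/2}\Psi_i(h_i)+N^{-1/2}\sum_j\partial_vf_{ij}(h_i,0)r_j\\
&\quad+O\Big(N^{-1/2}\sum_jb_{ij}\|h_j\|^2\Big).
\end{align*}
We have $\Phi_i(0)=S_i$, and the embedding theorem gives
\[
\|S_i\|\lesssim M_i',\qquad\|\Phi_i(h_i)-S_i\|\lesssim\eta M_i',\qquad\|\Psi_i(h_i)\|\lesssim M_i'.
\]
The term containing the $r_j$ is $O(\kappa_i\eta)$ as before, and $\sum_jb_{ij}\|h_j\|^2\le2N\kappa_i\lambda^2+4\eta^2$. So \eqref{eq:exact} and \eqref{eq:H} yield
\[
\sqrt n\,\|\widehat R_i\|\lesssim\big(N^{-1/2}+\eta+N^{1/2}\lambda^2\big)M_i'
\]
in place of \eqref{eq:key}, and Markov's inequality gives the remainder bounds. The proof of Theorem \ref{thm:lim} needs only these bounds and $N\to\infty$.
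\end{proof}

The following example shows that \eqref{eq:clt}, with the alignment $W$ of Definition \ref{def:alp}, can fail as soon as $n\rho_n^2/(\log n)^\omega$ is bounded.

\begin{example}
Suppose that $n\rho_n\to\infty$ and $n\rho_n^2=O((\log n)^\omega)$, so that $\rho_\infty=0$. Let $d=2$, and let $x_1,x_2,\dots$ cycle through
\[
\nu_1=(0.3,0.3)\T,\qquad\nu_2=(0.3,0.6)\T,\qquad\nu_3=(0.6,0.3)\T.
\]
Take $\widetilde x_1=\rho^{1/2}\nu_2$, and $\widetilde x_j=\rho^{1/2}x_j$ for $j\ge2$. Definition \ref{def:alp} holds with $W=I_2$ and $\zeta_{ij}=0$, because $\sum_j\|\widetilde R_j\|^2\le\rho=O((\log n)^\omega/N)$. By \eqref{eq:wls},
\[
\sqrt n\,(\widehat x_1-\rho^{1/2}\nu_1)=\{G(\nu_2)+o(1)\}^{-1}N^{-1/2}\sum_{j\ge2}\frac{E_{1j}x_j}{q(\nu_2\T x_j)}+o(1).
\]
By Lindeberg's theorem, the limit is centered normal with covariance $\int(\nu_1\T v)\,a_{\nu_2}a_{\nu_2}\T F(\mathrm dv)$. By \eqref{eq:gm}, this equals $G(\nu_1)^{-1}$ only if $a_{\nu_1}(\nu_k)=a_{\nu_2}(\nu_k)$ for $k=1,2,3$. In that case each $\nu_k$ is an eigenvector of $G(\nu_2)G(\nu_1)^{-1}$, with eigenvalue $\nu_1\T\nu_k/\nu_2\T\nu_k$. A $2\times2$ matrix with three pairwise nonproportional eigenvectors is scalar, so these eigenvalues would coincide. But the first is $2/3$ and the second is $3/5$. Hence \eqref{eq:clt} fails for $i=1$.
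\end{example}

\end{document}
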